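\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\numberwithin{equation}{section}

\newcommand{\Prob}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\Half}{\mathbb H}
\newcommand{\F}{\mathcal F}
\newcommand{\SLE}{\mathrm{SLE}}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\epsilon}{\varepsilon}

\title{The two-point Green's function for SLE and Beffara's estimate\\
by It\^o's formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Lawler and Werness: for $\kappa<8$,
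the normalized probability that chordal $\SLE_\kappa$ comes near two interior
points in a given order converges, and the limit is an expectation for
two-sided radial SLE. Beffara's two-point estimate is proved along with it.
Earlier proofs sum over the trips that the curve can make between the two
points. Here It\^o's formula reduces the problem to a single integral, which
a monotonicity property of the Loewner flow bounds by one-point quantities.
\end{abstract}

\section{Introduction}

The chordal Schramm--Loewner evolution $\SLE_\kappa$ \cite{Schramm,RS} is a
random curve $\gamma$ from $0$ to $\infty$ in the upper half-plane $\Half$;
the notes \cite{Lpark} give an introduction. If $\kappa<8$, the curve has
dimension $d=1+\kappa/8$ \cite{Beffara} and almost surely misses any given
$z\in\Half$. We measure how near it comes by $\Upsilon_\infty(z)$, half the
conformal radius about $z$ of the component of $\Half\setminus\gamma$
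containing $z$. For one point,
\[
 \lim_{\epsilon\to0}\epsilon^{d-2}\,\Prob\{\Upsilon_\infty(z)<\epsilon\}
 =c_*G(z),
\]
with an explicit constant $c_*$ and an explicit Green's function $G$.

Lawler and Werness \cite{LW} proved the analogue for two points,
\[
 \lim_{\epsilon,\delta\to0}(\epsilon\delta)^{d-2}\,
 \Prob\{\Upsilon_\infty(z)<\epsilon,\ \Upsilon_\infty(w)<\delta\}
 =c_*^2\,[G(z,w)+G(w,z)].
\]
Each term is the limit for one order of visiting the points, and is expressed
through two-sided radial SLE. They also reproved and extended the estimate of
Beffara \cite{Beffara}, which bounds this probability by
$c(\epsilon\delta)^{2-d}|z-w|^{d-2}$. We give new proofs of both results for
all $\kappa<8$ (Theorems~\ref{thm:main} and~\ref{thm:bef}).

The difficulty is that the curve may go back and forth between $z$ and $w$. In
\cite{LW} this is handled with a moving crosscut that separates the points, a
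series of topological and excursion measure lemmas, and a sum over all
itineraries. Lawler and Rezaei built on that work to obtain sharp bounds
\cite{LRbounds} and the Minkowski content \cite{LRmink}. Rezaei and Zhan
\cite{RZ1,RZ2} treated any number of points, with Euclidean distances and
rates of convergence, by summing over the orders in which the curve meets a
family of circles. Their results are more general than ours. Recent tail
bounds (see \cite{Zexp} and its references) concern integrals over space
rather than a fixed pair of points.

We do not decompose the curve at all. Let $Z_t(z)$ be the image of $z$ under
the centered Loewner map, and let $M_t(z)$ be the Green's function at time
$t$, which is a local martingale. The drift of $M_t(z)M_t(w)$ is at most a
constant times
\[
 \frac{M_t(z)M_t(w)}{|Z_t(z)|\,|Z_t(w)|}.
\]
The main observation is that the time integral of this quantity has finite
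mean, with some room in the exponents (Lemma~\ref{lem:int}). The reason is
deterministic: as the curve nears either point, the hyperbolic distance
between the points must grow, and this offsets more than half of the growth
of each factor. What remains is controlled by H\"older's inequality and the
one-point estimate. A single application of It\^o's formula then gives
Proposition~\ref{prop:key}, and both theorems follow from it.

The closest precedent for the method is due to Schramm and Zhou \cite{SZ}, who
treat two \emph{boundary} points by multiplying the product of one-point
martingales by a hypergeometric function. Lawler and Zhou \cite{LZ} use a
two-point local martingale for interior points, but obtain it from the theorem
of \cite{LW}. Our argument needs no exact two-point martingale. The one-point
theory in Section~\ref{sec:prelim} is standard \cite{RS,Lpark}. Three steps
follow ideas of \cite{LW}: the Brownian comparison in Lemma~\ref{lem:end}, the
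treatment of the main term in Theorem~\ref{thm:main}, and the reduction from
nearby to separated points in Theorem~\ref{thm:bef}.

Beyond basic SLE theory and textbook analysis, we quote two results, each
about a single marked point: the transition density of the radial Bessel
process, and the continuity of two-sided radial SLE at its endpoint. The
second is already needed to define $G(z,w)$, and it plays no part in our
estimates.

Section~\ref{sec:prelim} collects the one-point facts.
Section~\ref{sec:multi} states Proposition~\ref{prop:key} and deduces the
existence of the Green's function. Section~\ref{sec:bef} deduces Beffara's
estimate and then proves the proposition. Throughout, $0<\kappa<8$ is fixed.
Constants $c$ and $O(\cdot)$ depend only on $\kappa$, and constants
$c_\lambda$ depend only on $\kappa$ and $\lambda$.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

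Let
\[
 a=\frac2\kappa,\qquad \beta=4a-1,\qquad h=2-d=\frac{\beta}{4a},\qquad
 c_*=\frac{2}{\int_0^\pi\sin^{4a}\theta\,d\theta}.
\]
Since $0<h<\min\{\beta,1\}$, we can fix $\alpha\in(0,h)$ so small that
\begin{equation}\label{exponents}
 q:=h+3\alpha\quad\text{and}\quad p:=h+4\alpha
 \quad\text{satisfy}\quad h<q<p<\min\{\beta,1\}.
\end{equation}
Suppose $\Phi$ maps a simply connected domain $D$ conformally onto $\Half$,
taking the prime ends $z_1,z_2$ to $0,\infty$. For $w\in D$, put
\[
 \Upsilon_D(w)=\frac{\Im\Phi(w)}{|\Phi'(w)|},\qquad
 G_D(w;z_1,z_2)=\Upsilon_D(w)^{-h}\,[\sin\arg\Phi(w)]^\beta .
\]
We set $G_D(w;z_1,z_2)=0$ for $w\notin D$ and write
$G(z)=G_\Half(z;0,\infty)$. Koebe's theorem and the Schwarz lemma give
\begin{equation}\label{koebe}
 \tfrac12\dist(w,\partial D)\le\Upsilon_D(w)\le2\dist(w,\partial D).
\end{equation}

\subsection{Schramm--Loewner evolution}

Let $B$ be a standard Brownian motion with filtration $(\F_t)$, and let $g_t$
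solve
\[
 \partial_tg_t(z)=\frac{a}{g_t(z)+B_t},\qquad g_0(z)=z,
\]
up to the swallowing time $T_z$. The domain $H_t$ of $g_t$ is the unbounded
component of $\Half\setminus\gamma(0,t]$. For $z\in\Half$ and $t<T_z$, let
$Z_t=Z_t(z)=g_t(z)+B_t$ and
\begin{gather*}
 Y_t=\Im Z_t,\qquad \Theta_t=\arg Z_t,\qquad S_t=\sin\Theta_t,\\
 \Upsilon_t=\Upsilon_{H_t}(z)=\frac{Y_t}{|g_t'(z)|},\qquad
 R_t=\frac{\Upsilon_0}{\Upsilon_t},\qquad
 M_t=\Upsilon_t^{-h}S_t^\beta .
\end{gather*}
Thus $\Upsilon_0=\Im z$ and $M_0=G(z)$. For $T_z\le t\le\infty$ we set
$\Upsilon_t=\Upsilon_{T_z-}$ and $M_t=0$. We often omit $t$, and we write
\[
 1/Z=x-iy,\qquad u=1/|Z|,\qquad\text{so that}\quad u^2=x^2+y^2,\quad y=uS .
\]
From $dZ=(a/Z)\,dt+dB$ and It\^o's formula, for $\nu>0$,
\begin{align}
 d\log|Z|&=(a-\tfrac12)(x^2-y^2)\,dt+x\,dB,\qquad
 d\Theta=(1-2a)xy\,dt-y\,dB,\label{dZ}\\
 d\log Y&=-au^2\,dt,\qquad d\log\Upsilon=-2ay^2\,dt,\label{dY}\\
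 dS^\nu&=-\tfrac\nu2\,[(\beta-\nu)x^2+y^2]\,S^\nu\,dt-\nu xS^\nu\,dB.\label{dS}
\end{align}
Since $2ah=\beta/2$, these give $dM=-\beta xM\,dB$.

\begin{lemma}\label{lem:J}
Every moment of $J(z)=\int_0^{T_z}S^\alpha u^2\,dt$ is bounded uniformly in
$z$. Moreover, $S_t\to0$ almost surely as $t\uparrow T_z$.
\end{lemma}

\begin{proof}
Let $J_t$ be the integral up to time $t\wedge T_z$. By \eqref{dS} and
$\alpha<\beta$, there is a $c$ such that $cS_t^\alpha+J_t$ is a nonnegative
local supermartingale on $[0,T_z)$. Hence $\E[J-J_t\mid\F_t]\le c$. Writing
$J^n=n!\int_{t_1<\dots<t_n}dJ_{t_1}\cdots dJ_{t_n}$ and conditioning
repeatedly, as in Kac's moment formula, we get $\E[J^n]\le n!\,c^n$.

It also follows that $S_t$ has a limit as $t\uparrow T_z$. If the limit were
positive, then $\int_0^{T_z}u^2\,dt<\infty$, and by \eqref{dZ} $\log|Z_t|$
would have a finite limit. This is impossible if $T_z<\infty$, by the
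definition of $T_z$. If $T_z=\infty$, it contradicts $\int u^2\,dt<\infty$.
\end{proof}

\subsection{Two-sided radial SLE}

Let $\xi_s=\inf\{t<T_z:\Upsilon_t(z)\le s\}$. Since $\Upsilon$ is strictly
decreasing before $T_z$, we have $\{\xi_s<\infty\}=\{\Upsilon_\infty(z)<s\}$.
For $s\le\Im z$, the process $M_{t\wedge\xi_s}$ is a bounded martingale, and
by Lemma~\ref{lem:J} it tends to $0$ on $\{\xi_s=\infty\}$.
\emph{Two-sided radial SLE through $z$} is the probability measure $\Prob^*$
obtained by weighting by these martingales. That is, for bounded
$\F_{\xi_s}$-measurable $F$,
\begin{equation}\label{girsanov}
 \E[F;\,\xi_s<\infty]=s^hG(z)\,\E^*[S_{\xi_s}^{-\beta}F].
\end{equation}
In the radial parametrization $\hat t=\int y^2\,dt=(2a)^{-1}\log R_t$,
Girsanov's theorem and \eqref{dZ} show that $\Theta$ is a radial Bessel
process under $\Prob^*$:
\[
 d\Theta=2a\cot\Theta\,d\hat t+dW_{\hat t},
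\]
where $W$ is a Brownian motion. Its invariant law is
$\mu(d\theta)=\frac12c_*\sin^{4a}\theta\,d\theta$, and
$\int\sin^{-\beta}\theta\,\mu(d\theta)=c_*$. Its transition density with
respect to $\mu$ is
\[
 1+\sum_{n\ge1}e^{-n(n+4a)\hat t/2}\,\phi_n(\theta_0)\phi_n(\theta),
\]
where $\phi_n$ is the Gegenbauer polynomial $C_n^{(2a)}(\cos\theta)$
normalized in $L^2(\mu)$, and $\|\phi_n\|_\infty$ grows polynomially in $n$
\cite[Appendix~B]{Zerg}. So the $\mu$-density of $\Theta_{\xi_s}$ under
$\Prob^*$ is at most $c_\lambda$ when $\Im z/s\ge\lambda>1$, and it tends to
$1$ uniformly as $\Im z/s\to\infty$.

Now take $F=1$ in \eqref{girsanov} and use the Markov property of SLE. For
every stopping time $\tau$, on $\{\tau<\infty\}$,
\begin{equation}\label{onepoint}
 \Prob\{\xi_s<\infty\mid\F_\tau\}\
 \begin{cases}
  \le c_\lambda\,s^hM_\tau&\text{if }\Upsilon_\tau/s\ge\lambda>1,\\[2pt]
  =[c_*+o(1)]\,s^hM_\tau&\text{as }\Upsilon_\tau/s\to\infty,
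 \end{cases}
\end{equation}
where the $o(1)$ is uniform. In particular,
\begin{equation}\label{crude}
 \Prob\{\Upsilon_\infty(z)<s\}\le c\,(s/\Im z)^h\qquad\text{for all }s>0,
\end{equation}
so each moment of $R_\infty(z)$ of order less than $h$ is bounded uniformly
in $z$.

\begin{lemma}\label{lem:mix}
Suppose the random variables $F_s$ are $\F_{\xi_s}$-measurable and uniformly
bounded, and $F_s\to F$ $\Prob^*$-almost surely as $s\to0$. Then
\[
 \lim_{s\to0}s^{-h}\,\E[F_s;\,\xi_s<\infty]=c_*G(z)\,\E^*[F].
\]
\end{lemma}

\begin{proof}
For fixed $s'$, the Markov property of $\Theta$ at $\xi_{s'}$ and the
convergence of its density give
$\E^*[S_{\xi_s}^{-\beta}F_{s'}]\to c_*\E^*[F_{s'}]$ as $s\to0$. By the bound
on the density, the variables $S_{\xi_s}^{-\beta}$, $s\le\Im z/2$, are
uniformly integrable. Hence $\E^*[S_{\xi_s}^{-\beta}|F_s-F_{s'}|]\to0$ as
$s,s'\to0$. Now apply \eqref{girsanov}.
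\end{proof}

Under $\Prob^*$ we have $\xi_s\uparrow T_z$ as $s\to0$. Lawler
\cite[Theorem~3]{Lcont} proved that $\gamma(t)\to z$ as $t\uparrow T_z$,
$\Prob^*$-almost surely. (He takes $\Theta_0=\pi/2$. The general case follows
by the Markov property, since $\Theta$ visits every point of $(0,\pi)$.) Put
$\gamma(T_z)=z$, and let $H$ be the unbounded component of
$\Half\setminus\gamma(0,T_z]$.

\begin{lemma}\label{lem:end}
Let $w\ne z$. The following holds $\Prob^*$-almost surely. If $w\notin H$,
then $T_w<T_z$. If $w\in H$, then $\Upsilon_t(w)\downarrow\Upsilon_H(w)$ and
$M_t(w)\to G_H(w;z,\infty)$ as $t\uparrow T_z$.
\end{lemma}

\begin{proof}
Suppose $w\in H_t$ for all $t<T_z$. Choose $t_0<T_z$ so that
$\gamma[t_0,T_z]$ lies in a disk in $\Half$ that omits $w$. As
$z\notin\gamma[0,t_0]$, there is a $t_1\in(t_0,T_z)$ with
$\gamma[t_1,T_z]\cap\gamma[0,t_0]=\varnothing$. The compact sets
$\R\cup\{\infty\}\cup\gamma[0,t_1]$ and $\gamma[t_0,T_z]$ meet in the
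connected set $\gamma[t_0,t_1]$, and neither separates $w$ from a distant
point of $\Half$. By Janiszewski's theorem \cite[Chapter~1]{Pom}, their union
does not do so either. Thus $w\in H$, which proves the first claim.

If $w\in H$, then $\Upsilon_t(w)\downarrow\Upsilon_H(w)$ by Carath\'eodory's
kernel theorem. Also, $\Theta_t(w)/\pi$ is the probability that Brownian
motion from $w$ leaves $H_t$ through the left one of the two boundary arcs
between the tip and $\infty$. The same description holds in $H$, with tip $z$.
A Brownian path that avoids $\gamma[t,T_z]$ leaves $H_t$ and $H$ at the same
point and on the same side, because $\gamma[t,T_z]$ joins the two tips without
meeting a crosscut of $H$ from that point to $\infty$. The probability of
hitting $\gamma[t,T_z]$ before $\R$ tends to $0$, since this set shrinks to
$z$. So the angles converge, and therefore so does $M_t(w)$.
\end{proof}

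\section{Multi-point Green's function}\label{sec:multi}

Fix distinct $z,w\in\Half$. As above, $\xi_s$, $\Prob^*$ and $H$ refer to $z$.
Let $\chi_\delta=\inf\{t<T_w:\Upsilon_t(w)\le\delta\}$ and
\[
 E_{\epsilon,\delta}=\{\xi_\epsilon<\infty,\ \chi_\delta<\infty\}
 =\{\Upsilon_\infty(z)<\epsilon,\ \Upsilon_\infty(w)<\delta\}.
\]

\begin{definition}[\cite{LW}]
The ordered two-point Green's function is
$G(z,w)=G(z)\,\E^*[G_H(w;z,\infty)]$.
\end{definition}

\begin{theorem}[Lawler--Werness]\label{thm:main}
For distinct $z,w\in\Half$, $G(z,w)$ is finite and
\[
 \lim_{\epsilon,\delta\to0^+}\epsilon^{d-2}\delta^{d-2}\,
 \Prob\{\xi_\epsilon<\chi_\delta<\infty\}=c_*^2\,G(z,w).
\]
Moreover, $(\epsilon\delta)^{d-2}\,\Prob(E_{\epsilon,\delta})\to
c_*^2\,[G(z,w)+G(w,z)]$. No relation between $\epsilon$ and $\delta$ is
required.
\end{theorem}

All of the two-point information comes from the next proposition, which is
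proved in Section~\ref{sec:bef}. Define the symmetric functions
\[
 Q(z,w)=\frac{\Im z\,\Im w}{|z-w|^2},\qquad
 \Gamma(z,w)=\frac{1}{(|z|\,|w|)^h}+\frac{Q(z,w)^q}{(\Im z\,\Im w)^h}.
\]

\begin{proposition}\label{prop:key}
If $\lambda>1$ and $0<\lambda\epsilon\le\Im z$, there is a nonrandom
$s\in[\epsilon,\lambda\epsilon]$ such that
\[
 \E\bigl[R_{\xi_s}(w)^\alpha M_{\xi_s}(w);\ \xi_s<\infty\bigr]
 \le c_\lambda\,\epsilon^h\,\Gamma(z,w).
\]
\end{proposition}

Without the factor $R^\alpha$, this is enough for Beffara's estimate. With it,
the proposition also says that curves which come very near $w$ before
approaching $z$ contribute little. To make this precise, let
\[
 P_r(s,\delta)=\Prob\{\xi_s<\infty,\ \Upsilon_{\xi_s}(w)\ge r,\
 \chi_\delta<\infty\}.
\]

\begin{corollary}\label{cor:split}
Suppose $\lambda>1$, $\lambda^2\epsilon\le\Im z$ and $\lambda\delta\le\Im w$.
There is an $s\in[\lambda\epsilon,\lambda^2\epsilon]$ such that for all $r>0$,
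\begin{equation}\label{split}
 \Prob\bigl(E_{\epsilon,\delta}\cap
 \{\xi_{\lambda\epsilon}\le\chi_{\lambda\delta}\}\bigr)
 \le P_r(s,\delta)+c_\lambda(\epsilon\delta)^h\,(r/\Im w)^\alpha\,\Gamma(z,w).
\end{equation}
In particular,
\begin{equation}\label{twopoint}
 \Prob(E_{\epsilon,\delta})\le c\,(\epsilon\delta)^h\,\Gamma(z,w)
 \qquad\text{if }\epsilon\le\tfrac12\Im z,\ \delta\le\tfrac12\Im w.
\end{equation}
\end{corollary}

\begin{proof}
Take $s$ from Proposition~\ref{prop:key} with $\lambda\epsilon$ in place of
$\epsilon$. On the event in \eqref{split} we have
$\xi_s\le\xi_{\lambda\epsilon}\le\chi_{\lambda\delta}<\infty$, so
$\Upsilon_{\xi_s}(w)\ge\lambda\delta$. The part of the event on which
$\Upsilon_{\xi_s}(w)\ge r$ has probability at most $P_r(s,\delta)$. On the
rest, $R_{\xi_s}(w)>\Im w/r$. By \eqref{onepoint}, applied to $w$ at time
$\xi_s$, the rest has probability at most
\[
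 c_\lambda\delta^h\,(r/\Im w)^\alpha\,
 \E\bigl[R_{\xi_s}(w)^\alpha M_{\xi_s}(w);\ \xi_s<\infty\bigr].
\]
This proves \eqref{split}. For \eqref{twopoint}, take $\lambda=\sqrt2$ and
$r=2\Im w$, so that $P_r=0$, and add the same bound with the roles of
$(z,\epsilon)$ and $(w,\delta)$ exchanged.
\end{proof}

We prove the theorem by finding the limit of $P_r$, which gives a lower bound
for each order of visits, and then bounding the sum of the two orders from
above.

\begin{proof}[Proof of Theorem~\ref{thm:main} given
Proposition~\ref{prop:key}]
Fix $r>0$. By \eqref{onepoint}, as $\delta\to0$, uniformly in $s$,
\[
 P_r(s,\delta)=[c_*+o(1)]\,\delta^h\,\E[F_s;\,\xi_s<\infty],\qquad
 F_s=M_{\xi_s}(w)\,1\{\Upsilon_{\xi_s}(w)\ge r\}.
\]
We have $0\le F_s\le r^{-h}$, so Lemmas~\ref{lem:mix} and~\ref{lem:end} give
\begin{equation}\label{mainterm}
 \lim_{s,\delta\to0}(s\delta)^{-h}P_r(s,\delta)
 =c_*^2\,G(z)\,\E^*[G_H(w;z,\infty);\ w\in H,\ \Upsilon_H(w)\ge r].
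\end{equation}
The right side increases to $c_*^2G(z,w)$ as $r\downarrow0$. For $\delta<r$ we
have $P_r(\epsilon,\delta)\le\Prob\{\xi_\epsilon<\chi_\delta<\infty\}$, and so
\begin{equation}\label{lower}
 \liminf_{\epsilon,\delta\to0}\,(\epsilon\delta)^{-h}\,
 \Prob\{\xi_\epsilon<\chi_\delta<\infty\}\ge c_*^2G(z,w).
\end{equation}
With \eqref{twopoint}, this shows that $G(z,w)<\infty$. The same statements
hold for the opposite order.

Next fix $\lambda>1$. Divide \eqref{split} by $(\epsilon\delta)^h$, use
$s\le\lambda^2\epsilon$ and \eqref{mainterm}, and then let $r\downarrow0$.
This yields
\[
 \limsup_{\epsilon,\delta\to0}\,(\epsilon\delta)^{-h}\,
 \Prob\bigl(E_{\epsilon,\delta}\cap
 \{\xi_{\lambda\epsilon}\le\chi_{\lambda\delta}\}\bigr)
 \le\lambda^{2h}c_*^2G(z,w).
\]
Adding the corresponding bound for
$\{\chi_{\lambda\delta}\le\xi_{\lambda\epsilon}\}$ and letting
$\lambda\downarrow1$, we obtain
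\begin{equation}\label{upper}
 \limsup_{\epsilon,\delta\to0}\,(\epsilon\delta)^{-h}\,
 \Prob(E_{\epsilon,\delta})\le c_*^2\,[G(z,w)+G(w,z)].
\end{equation}
The events $\{\xi_\epsilon<\chi_\delta<\infty\}$ and
$\{\chi_\delta<\xi_\epsilon<\infty\}$ are disjoint subsets of
$E_{\epsilon,\delta}$, and their lower bounds \eqref{lower} add up to the
finite upper bound \eqref{upper}. Hence all three normalized probabilities
converge to the stated values.
\end{proof}

\section{Proof of Beffara's estimate and Proposition~\ref{prop:key}}
\label{sec:bef}

\begin{theorem}[Beffara's estimate]\label{thm:bef}
There is a $c<\infty$ such that for distinct $z,w$ with $\Im z,\Im w\ge1$, and
for $\epsilon\le\frac12\Im z$ and $\delta\le\frac12\Im w$,
\[
 \Prob\{\Upsilon_\infty(z)<\epsilon,\ \Upsilon_\infty(w)<\delta\}
 \le c\,\epsilon^{2-d}\delta^{2-d}|z-w|^{d-2}.
\]
With $\min\{|z-w|,1\}$ in place of $|z-w|$, the bound holds for all
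$\epsilon,\delta>0$.
\end{theorem}

The statement in \cite{LW} does not mention a restriction on $\epsilon$ and
$\delta$, but one is needed for distant points: if $z=i$, $w=n+i$ and
$\epsilon=\delta=2$, the probability is $1$ for every $n$.

\begin{proof}[Proof of Theorem~\ref{thm:bef} given
Proposition~\ref{prop:key}]
For any distinct $z,w\in\Half$ and all $\epsilon,\delta>0$,
\begin{equation}\label{separated}
 \Prob(E_{\epsilon,\delta})\le c\,(\epsilon/\Im z)^h(\delta/\Im w)^h\,
 [1+Q(z,w)^q].
\end{equation}
This follows from \eqref{twopoint} when that bound applies, and otherwise from
\eqref{crude} at one of the two points. Now assume $\Im z,\Im w\ge1$, and let
$\ell=|z-w|$.

Suppose $4\ell>\Im z$. Then $\Im w\le5\ell$ and $Q(z,w)\le20$, so
\eqref{separated} gives the second assertion. Since $|z|\,|w|\ge\ell/2$ and
$\ell>1/4$, we have $\Gamma(z,w)\le c\ell^{-h}+c\ell^{-2h}\le c\ell^{-h}$. So
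\eqref{twopoint} gives the first assertion.

Suppose $4\ell\le\Im z$. We show that
$\Prob(E_{\epsilon,\delta})\le c(\epsilon\delta/\ell)^h$ for all
$\epsilon,\delta$. If $\epsilon>4\ell$, this is immediate from \eqref{crude}
at $w$. Otherwise $\tau=\xi_{4\ell}$ is finite on $E_{\epsilon,\delta}$, and
$\Prob\{\tau<\infty\}\le c\ell^h$. By \eqref{koebe}, $H_\tau$ contains the
disk of radius $2\ell$ about $z$, and $\Upsilon_\tau(w)\ge\ell/2$. Let
$z'=Z_\tau(z)$ and $w'=Z_\tau(w)$. Koebe's theorem in the disk of radius
$\ell$ about $z$ gives
\[
 |z'-w'|\ge\tfrac14\,\ell\,|g_\tau'(z)|=\tfrac1{16}\Im z' .
\]
Hence $\Im w'\le17|z'-w'|$ and $Q(z',w')\le16\cdot17$. By the Markov property
and \eqref{separated} for the pair $z',w'$,
\[
 \Prob(E_{\epsilon,\delta}\mid\F_\tau)
 \le c\,\bigl(\epsilon/\Upsilon_\tau(z)\bigr)^h
 \bigl(\delta/\Upsilon_\tau(w)\bigr)^h
 \le c\,(\epsilon\delta)^h\ell^{-2h}
\]
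on $\{\tau<\infty\}$. Multiplying by $\Prob\{\tau<\infty\}$ completes the
proof.
\end{proof}

It remains to prove Proposition~\ref{prop:key}. From now on, the subscripts
$1$ and $2$ mark the processes attached to $z$ and $w$, and $T=T_z\wedge T_w$.
The exponents $\alpha,q,p$ are those of \eqref{exponents}.

\subsection{An integral estimate}

\begin{lemma}\label{lem:int}
For all distinct $z,w\in\Half$,
\[
 \E\int_0^T(R_1R_2)^{h+\alpha}(S_1S_2)^p\,u_1u_2\,dt\le c\,Q(z,w)^q .
\]
\end{lemma}

\begin{proof}
Let $Q_t=Q(Z_1,Z_2)=Y_1Y_2/|Z_1-Z_2|^2$. The Loewner equation gives
$d\log(Z_1-Z_2)=-a\,dt/(Z_1Z_2)$, and the real part of $1/(Z_1Z_2)$ is
$x_1x_2-y_1y_2$. So by \eqref{dY},
\[
 \frac{d}{dt}\log Q_t=-a\,[(x_1-x_2)^2+(y_1+y_2)^2]
 \le-a\,(y_1^2+y_2^2)=-\frac12\,\frac{d}{dt}\log(R_1R_2).
\]
Therefore
\begin{equation}\label{monotone}
 Q_t\le Q_0\,(R_1R_2)^{-1/2}.
\end{equation}
(This is a Loewner flow form of the classical two-point distortion theorem.)

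Let $\omega=u_1u_2/(u_1+u_2)^2$. Then $\omega\le\omega^q$, and
\[
 S_1S_2\,\omega=\frac{Y_1Y_2}{(|Z_1|+|Z_2|)^2}\le Q_t .
\]
Since $p=q+\alpha$, it follows that
\[
 (S_1S_2)^pu_1u_2\le(S_1S_2\,\omega)^q\,(S_1S_2)^\alpha(u_1+u_2)^2
 \le2\,Q_t^q\,(S_1^\alpha u_1^2+S_2^\alpha u_2^2).
\]
Now use \eqref{monotone} and $h+\alpha-q/2=(h-\alpha)/2$. As $R_1$ and $R_2$
are increasing, the integral in the lemma is at most
\[
 2\,Q_0^q\;R_\infty(z)^{(h-\alpha)/2}\,R_\infty(w)^{(h-\alpha)/2}\,
 [J(z)+J(w)].
\]
Choose $m>2$ with $m(h-\alpha)/2<h$. By \eqref{crude}, the two powers of
$R_\infty$ are bounded in $L^m$. By Lemma~\ref{lem:J}, the last factor is
bounded in $L^{m/(m-2)}$. H\"older's inequality finishes the proof.
\end{proof}

\subsection{Main SLE estimate}

Fix $\epsilon<\Im z$. For $t<\xi_\epsilon\wedge T_z$, let
\[
 A_t=\epsilon/\Upsilon_t(z)\le1,\qquad\text{so that}\quad dA=2aAy_1^2\,dt .
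\]
We first find a one-point process whose downward drift dominates $dA$. A
process proportional to $S_1^\beta$ cannot do this where $S_1$ is small, so we
include a term with the lower power $p$.

\begin{lemma}\label{lem:V}
There is a $K=K(\kappa)>0$ such that
\[
 V=AS_1^p+K(A^h-A)S_1^\beta
\]
satisfies $AS_1^p\le V\le(K+1)A^hS_1^p$ and $dV\le-dA+O(u_1V)\,dB$.
\end{lemma}

\begin{proof}
The bounds on $V$ follow from $A\le A^h$ and $S_1^\beta\le S_1^p$. By
\eqref{dS}, the coefficient of $dB$ has absolute value at most $\beta u_1V$.
The process $A^hS_1^\beta=\epsilon^hM_1$ has no drift. Using \eqref{dS},
$2a-\beta/2=1/2$ and $x_1^2=y_1^2(1-S_1^2)/S_1^2$, we find that the drift of
$V$ is
\[
 Ay_1^2\Bigl[\bigl(2a-\tfrac p2\bigr)S_1^p
 -\tfrac p2(\beta-p)\,S_1^{p-2}(1-S_1^2)-\tfrac K2S_1^\beta\Bigr].
\]
Since $p<\min\{\beta,2\}$, the sum of the first two terms in the bracket is
bounded above and tends to $-\infty$ as $S_1\to0$. So for large $K$ the
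bracket is at most $-2a$ for all $S_1\in(0,1]$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:key}]
Let $N=R_2^\alpha M_2$, so that
\[
 dN=2a\alpha\,y_2^2N\,dt-\beta x_2N\,dB .
\]
Our aim is to bound $\E\int N\,dA$. Lemma~\ref{lem:int} can absorb any error
of size $VNu_1u_2$. The drift of $N$ produces a larger error when
$u_2\gg u_1$, so we damp that region with the factor
\[
 \rho=\frac{u_1}{u_1+u_2},\qquad\text{which satisfies}\quad
 \rho\,u_2^2\le u_1u_2,\quad(1-\rho)\,u_1^2\le u_1u_2 .
\]
We have $\rho=f(L)$, where $f(L)=1/(1+e^{-L})$ and $L=\log|Z_2|-\log|Z_1|$.
Both $|f'(L)|$ and $|f''(L)|$ are at most
$\rho(1-\rho)=u_1u_2/(u_1+u_2)^2$. Hence, by \eqref{dZ},
\[
 d\rho=O(u_1u_2)\,dt+O\Bigl(\frac{u_1u_2}{u_1+u_2}\Bigr)\,dB .
\]

Apply It\^o's formula to $\rho VN$ on $[0,\xi_\epsilon\wedge T)$. The
contributions to its drift are as follows.
\begin{itemize}
\item The drift of $V$ contributes at most $-\rho N\,dA$, by
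Lemma~\ref{lem:V}.
\item The drift of $N$ contributes $2a\alpha\,\rho y_2^2\,VN\,dt$, which is
$O(VNu_1u_2)\,dt$.
\item The drift of $\rho$ contributes $O(VNu_1u_2)\,dt$.
\item Each of the three covariations contributes $O(VNu_1u_2)\,dt$, because
the coefficients of $dB$ in $V$, $N$ and $\rho$ are $O(u_1V)$, $O(u_2N)$ and
$O(u_1u_2/(u_1+u_2))$.
\end{itemize}
In addition, since $AS_1^2\le AS_1^p\le V$,
\[
 (1-\rho)N\,dA=2a\,N\,AS_1^2\,(1-\rho)u_1^2\,dt\le2a\,VNu_1u_2\,dt .
\]
Altogether,
\[
 d(\rho VN)+N\,dA\le c\,VNu_1u_2\,dt+d(\text{local martingale}).
\]
Stop at the minimum of $n$, $\xi_\epsilon$ and the first time that
$u_1+u_2\ge n$; up to that time all the processes are bounded. Take
expectations, discard the nonnegative final value of $\rho VN$, and let
$n\to\infty$. This gives
\[
 \E\int_0^{\xi_\epsilon\wedge T}N\,dA
 \le V_0N_0+c\,\E\int_0^{\xi_\epsilon\wedge T}VNu_1u_2\,dt .
\]
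By Lemma~\ref{lem:V} and $p<\beta$,
\[
 VN\le c\,\epsilon^h\,(\Im z\,\Im w)^{-h}\,(R_1R_2)^{h+\alpha}(S_1S_2)^p .
\]
At time $0$ this is at most $c\,\epsilon^h(|z|\,|w|)^{-h}$, because $p>h$.
Lemma~\ref{lem:int} bounds the integral, and we conclude that
\[
 \E\int_0^{\xi_\epsilon\wedge T}N\,dA\le c\,\epsilon^h\,\Gamma(z,w).
\]

Finally, $A=\epsilon/s$ at time $\xi_s$, and $N=0$ from time $T_w$ on. So the
left side equals
\[
 \int_\epsilon^{\Im z}\E[N_{\xi_s};\ \xi_s<\infty]\,\frac{\epsilon\,ds}{s^2}.
\]
The measure $\epsilon s^{-2}\,ds$ gives mass $1-1/\lambda$ to
$[\epsilon,\lambda\epsilon]$. Hence some $s$ in this interval satisfies
$\E[N_{\xi_s};\,\xi_s<\infty]\le c_\lambda\,\epsilon^h\,\Gamma(z,w)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Beffara}
V. Beffara, The dimension of the SLE curves,
\emph{Ann. Probab.} \textbf{36} (2008), 1421--1452.

\bibitem{Lpark}
G. F. Lawler, Schramm--Loewner evolution (SLE), in \emph{Statistical
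Mechanics}, IAS/Park City Math. Ser. \textbf{16}, Amer. Math. Soc., 2009.
arXiv:0712.3256.

\bibitem{Lcont}
G. F. Lawler, Continuity of radial and two-sided radial SLE at the terminal
point, in \emph{In the Tradition of Ahlfors--Bers VI}, Contemp. Math.
\textbf{590}, Amer. Math. Soc., 2013. arXiv:1104.1620.

\bibitem{LRmink}
G. F. Lawler and M. A. Rezaei, Minkowski content and natural parameterization
for the Schramm--Loewner evolution,
\emph{Ann. Probab.} \textbf{43} (2015), 1082--1120.

\bibitem{LRbounds}
G. F. Lawler and M. A. Rezaei, Up-to-constants bounds on the two-point Green's
function for SLE curves, \emph{Electron. Commun. Probab.} \textbf{20} (2015).
arXiv:1503.06689.

\bibitem{LW}
G. F. Lawler and B. M. Werness, Multi-point Green's functions for SLE and an
estimate of Beffara, \emph{Ann. Probab.} \textbf{41} (2013), 1513--1555.

\bibitem{LZ}
G. F. Lawler and W. Zhou, SLE curves and natural parametrization,
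\emph{Ann. Probab.} \textbf{41} (2013), 1556--1584.

\bibitem{Pom}
Ch. Pommerenke, \emph{Boundary Behaviour of Conformal Maps}, Springer, 1992.

\bibitem{RZ1}
M. A. Rezaei and D. Zhan, Higher moments of the natural parameterization for
SLE curves, \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} \textbf{53}
(2017), 182--199.

\bibitem{RZ2}
M. A. Rezaei and D. Zhan, Green's functions for chordal SLE curves,
\emph{Probab. Theory Related Fields} \textbf{171} (2018), 1093--1155.

\bibitem{RS}
S. Rohde and O. Schramm, Basic properties of SLE,
\emph{Ann. of Math.} \textbf{161} (2005), 883--924.

\bibitem{Schramm}
O. Schramm, Scaling limits of loop-erased random walks and uniform spanning
trees, \emph{Israel J. Math.} \textbf{118} (2000), 221--288.

\bibitem{SZ}
O. Schramm and W. Zhou, Boundary proximity of SLE,
\emph{Probab. Theory Related Fields} \textbf{146} (2010), 435--450.

\bibitem{Zerg}
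D. Zhan, Ergodicity of the tip of an SLE curve,
\emph{Probab. Theory Related Fields} \textbf{164} (2016), 333--360.
arXiv:1310.2573.

\bibitem{Zexp}
D. Zhan, Exponential integrability of SLE Minkowski content, preprint (2026).
arXiv:2611.34878.

\end{thebibliography}

\end{document}
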